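\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{intheorem}{Informal Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\vect}[1]{\bm{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title{Efficiency of Splittable Congestion Games through Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Game Efficiency through Linear Programming Duality}, Nguyen states that coarse correlated equilibria of $(\lambda,\mu)$-dual-smooth splittable congestion games have price of anarchy at most $\lambda/(1-\mu)$, and that the bound is tight. This theorem cannot be proved at full strength, because the upper bound is false. In a game with two players and five identical links, the stated bound is $1664$ and the price of anarchy exceeds $3814$.

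We prove the part of the theorem that is true. For concave cost functions, the upper bound follows in a few lines from Jensen's inequality, with no linear program. Tightness holds for every scale-invariant class of cost functions. The restriction to concave functions is best possible: the upper bound fails in every scale-invariant class that has a finite bound and contains a non-concave function.
\end{abstract}

\section{Introduction}

The price of anarchy (PoA) \cite{KP} compares the worst equilibrium of a game with its best outcome. A PoA bound is especially useful if it covers coarse correlated equilibria, since it then applies to players who learn without regret. Smoothness bounds always do \cite{R15}. In splittable congestion games, however, the tight bounds come from the \emph{local} smoothness of Roughgarden and Schoppmann \cite{RS}, which reaches only correlated equilibria. Nguyen \cite{N} proposed to close this gap as follows.

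\begin{definition}[\cite{N}]
Let $\mu<1$. Call $\ell$ \emph{$(\lambda,\mu)$-dual-smooth} if all non-negative vectors $(u_1,\dots,u_n)$ and $(v_1,\dots,v_n)$, of any length and with sums $u$ and $v$, satisfy
\[
v\ell(u)+\ell'(u)\sum_i u_i(v_i-u_i)\le \lambda\, v\ell(v)+\mu\, u\ell(u).
\]
A game is $(\lambda,\mu)$-dual-smooth if all its cost functions are.
\end{definition}

\begin{claim}[{\cite[Theorem 5]{N}}]
Coarse correlated equilibria of a $(\lambda,\mu)$-dual-smooth splittable congestion game cost at most $\lambda/(1-\mu)$ times the optimum. For scale-invariant classes of cost functions, the best bound of this form is tight.
\end{claim}

We take the Claim to be the main theorem of \cite{N}. It is the result for which that paper introduces a new notion, it is offered as the answer to a question of \cite{RS}, and it is quoted as such in later work \cite[Appendix A.4]{AS}. Most of the other theorems in \cite{N} re-derive known results. Its two bounds for sequential auctions are independent of the Claim and are not treated here.

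\subsection{An approach by convexity}

Dual smoothness controls marginal costs, so it speaks about small moves away from the current profile. A player in a coarse correlated equilibrium must choose a deviation before the profile is drawn, and cannot make such moves. The natural substitute is to move to its \emph{mean} strategy.

With concave costs the substitute works, and the mean profile is a pure equilibrium of the same cost. With a non-concave cost, correlation can make every fixed deviation strictly worse than staying. This slack can then keep players at profiles that are worse than any pure equilibrium.

\subsection{Overview of Results}

\paragraph{A counterexample.} The first result holds both for continuous splits and for the discretized splits used in \cite{N}.

\begin{intheorem}
The upper bound in the Claim is false, even for two identical players on identical parallel links.
\end{intheorem}

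\paragraph{Concave costs.} We give a short proof under one extra hypothesis. It covers, for example, affine costs and the costs $x^d$ perturbed to $(x+1)^d$, with $0\le d\le1$.

\begin{intheorem}
The upper bound in the Claim holds if the cost functions are concave.
\end{intheorem}

\paragraph{Lower bounds.} A single construction proves the tightness statement and shows that the extra hypothesis is necessary.

\begin{intheorem}
In every scale-invariant class, pure equilibria approach the best dual-smoothness bound. If that bound is finite and the class contains a non-concave function, coarse correlated equilibria exceed it.
\end{intheorem}

\subsection{Related works}

The closest work is \cite{RS}. Dual smoothness is the local smoothness condition of that paper, written for one resource. The resulting bound for pure and correlated equilibria, and its tightness, are due to Roughgarden and Schoppmann. Thus Lemma~\ref{lem:pure} and Theorem~\ref{thm:lower}(a) are their results, which we reprove. Building a lower bound from two extremal smoothness constraints is an idea of \cite{R15,RS}.

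It is known from \cite{RS} that local smoothness does not extend to coarse correlated equilibria in general games. We also recall, but could not confirm, a separating example within splittable games attributed to von Falkenhausen. We therefore claim no priority for the mere existence of a separation. We are not aware of an earlier characterization of the classes in which one occurs.

The averaging argument in Theorem~\ref{thm:concave} is that of Even-Dar, Mansour and Nadav \cite{EMN}. They developed it for socially concave games, which include splittable routing with linear latencies. None of our proofs relies on a result from these papers.

\subsection{Organization of Paper}

Section~\ref{sec:model} gives the model and the counterexample. Section~\ref{sec:concave} proves the corrected upper bound, and Section~\ref{sec:lower} shows that it cannot be improved or extended.

\section{Splittable Congestion Games}\label{sec:model}

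\paragraph{Model.} As in \cite{N}, a \emph{cost function} is a non-decreasing differentiable map $\ell:[0,\infty)\to[0,\infty)$ with $x\ell(x)$ convex. In particular, $\ell'$ is continuous on $(0,\infty)$. A game has finitely many resources $e$, each with a cost function $\ell_e$, and finitely many players. Player $i$ has a positive weight and a family of \emph{strategies}, which are sets of resources. It chooses a \emph{split} $u^i$ of its weight among its strategies. This puts a load $u^i_e$ on each resource $e$, and we write $u_e=\sum_i u^i_e$. The individual and social costs of a profile $\vect u$ are
\[
C_i(\vect u)=\sum_e u^i_e\,\ell_e(u_e),\qquad C(\vect u)=\sum_iC_i(\vect u)=\sum_e u_e\,\ell_e(u_e).
\]
A random profile $\vect u$ is a \emph{coarse correlated equilibrium} (CCE) if $\E\, C_i(\vect u)\le \E\, C_i(v^i,\vect u^{-i})$ for every $i$ and every fixed split $v^i$. A \emph{pure equilibrium} is a deterministic CCE. The PoA of a family of equilibria is the least $\Gamma$ such that each of them has expected cost at most $\Gamma$ times the optimum of its game.

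\paragraph{Convexity.} Since $x\ell(x)$ lies above its tangent at $y$,
\begin{equation}\label{eq:tangent}
x\ell(x)\ge x\ell(y)+y(x-y)\ell'(y)\qquad (x,y\ge0).
\end{equation}
Let $a,b,s\ge 0$, $y=b+a$ and $x=b+s$. Multiplying \eqref{eq:tangent} by $s/x$ and using $sy/x=a+b(s-a)/x$ gives
\begin{equation}\label{eq:strong}
s\ell(b+s)\ge a\ell(y)+(s-a)\bigl(\ell(y)+a\ell'(y)\bigr)+\frac{b\,\ell'(y)}{b+s}(s-a)^2 .
\end{equation}
(For $b=0$ the last term is read as $0$, and this is \eqref{eq:tangent} itself.) Hence $s\mapsto s\ell(b+s)$ is convex, and $C_i$ is convex in $u^i$. So $\vect u$ is a pure equilibrium if and only if
\begin{equation}\label{eq:foc}
\sum_e (v^i_e-u^i_e)\bigl(\ell_e(u_e)+u^i_e\ell'_e(u_e)\bigr)\ge0\qquad\text{for all $i$ and $v^i$.}
\end{equation}
The \emph{marginal cost} of a strategy for player $i$ is the sum of $\ell_e(u_e)+u^i_e\ell'_e(u_e)$ over its resources.

\begin{theorem}\label{thm:counter}
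There is a $(\lambda,\mu)$-dual-smooth game with $\lambda/(1-\mu)=1664$ that has a CCE of cost more than $3814$ times the optimum.
\end{theorem}

\begin{proof}
Two players of weight $1$ share five parallel links, that is, five singleton strategies. Each link has cost $\ell(x)=x^9$.

\medskip\noindent\textbf{Dual smoothness.}
We have $\sum_iu_i(v_i-u_i)\le\sum_iv_i^2/4\le v^2/4$. By the weighted AM--GM inequality,
\[
vu^9+\tfrac94v^2u^8\le \tfrac1{20}\bigl((2v)^{10}+9u^{10}\bigr)+\tfrac9{80}\bigl((2v)^{10}+4u^{10}\bigr)=\tfrac{832}{5}v^{10}+\tfrac9{10}u^{10}.
\]
So we may take $\lambda=832/5$ and $\mu=9/10$.

\medskip\noindent\textbf{Equilibrium.}
Send the players, unsplit, to a uniformly random ordered pair of distinct links. Each pays $1$. A player who deviates to $(s_1,\dots,s_5)$ finds the other on any given link with probability $1/5$. By convexity, its expected cost is at least
\[
\frac15\sum_{e}s_e(1+s_e)^9\ge\frac15\Bigl(\frac65\Bigr)^9=\frac{10077696}{9765625}>1 .
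\]

\medskip\noindent\textbf{Price of Anarchy.}
This CCE costs $2$. If both players split evenly, the cost is $2(2/5)^9$. The ratio is $(5/2)^9>3814$.
\end{proof}

\paragraph{Remark.} In \cite{N}, splits are multiples of an arbitrarily small $\epsilon$. The example works unchanged whenever $1/\epsilon$ is a multiple of $5$. The faulty step in \cite{N} is the verification of the first dual constraint, which reads the CCE condition as a comparison of expected \emph{marginal} costs. In the example, the link that a player uses has marginal cost $10$, while any fixed link has expected marginal cost $11/5$. From now on splits are continuous, as the characterization \eqref{eq:foc}, also used in \cite{N}, requires.

\section{Efficiency under Concave Costs}\label{sec:concave}

\begin{lemma}[\cite{RS}]\label{lem:pure}
In a $(\lambda,\mu)$-dual-smooth game, $C(\vect u)\le\frac{\lambda}{1-\mu}C(\vect v)$ for every pure equilibrium $\vect u$ and every profile $\vect v$.
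\end{lemma}

\begin{proof}
Sum \eqref{eq:foc} over the players and apply dual smoothness to each resource:
\[
C(\vect u)\le\sum_e\Bigl(v_e\ell_e(u_e)+\ell_e'(u_e)\sum_iu^i_e(v^i_e-u^i_e)\Bigr)\le\lambda C(\vect v)+\mu C(\vect u).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:concave}
In a $(\lambda,\mu)$-dual-smooth game with concave cost functions, the PoA of coarse correlated equilibria is at most $\lambda/(1-\mu)$.
\end{theorem}

\begin{proof}
Let $\vect u$ be a CCE and let $\bar{\vect u}=\E\,\vect u$. The cost $C_i$ is concave in the splits of the other players. By Jensen's inequality, for every $v^i$,
\begin{equation}\label{eq:jensen}
\E\,C_i(\vect u)\le\E\,C_i(v^i,\vect u^{-i})\le C_i(v^i,\bar{\vect u}^{-i}).
\end{equation}
In particular, $\E\,C_i(\vect u)\le C_i(\bar{\vect u})$ for every $i$. But $C=\sum_iC_i$ is convex, so $\E\,C(\vect u)\ge C(\bar{\vect u})$. Hence $\E\,C_i(\vect u)=C_i(\bar{\vect u})$ for every $i$. Now \eqref{eq:jensen} says that $\bar{\vect u}$ is a pure equilibrium. Its cost is $\E\,C(\vect u)$, and Lemma~\ref{lem:pure} applies.
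\end{proof}

\section{Lower Bounds for Scale-Invariant Classes}\label{sec:lower}

\paragraph{Model.} Let $\cL$ be a class of cost functions that contains a non-zero function. Assume it is \emph{scale-invariant}: with $\ell$, it contains $x\mapsto t\ell(t'x)$ for all $t,t'>0$. Define
\[
\gamma(\cL)=\inf\Bigl\{\frac{\lambda}{1-\mu}:\ \text{every $\ell\in\cL$ is $(\lambda,\mu)$-dual-smooth}\Bigr\},\qquad\inf\emptyset=\infty .
\]

\begin{theorem}\label{thm:lower}
Consider all games with cost functions in $\cL$.
\begin{enumerate}
\item[(a)] The PoA of pure equilibria equals $\gamma(\cL)$.
\item[(b)] If $\gamma(\cL)<\infty$ and $\cL$ contains a non-concave function, then the PoA of coarse correlated equilibria is strictly larger than $\gamma(\cL)$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:concave}, this determines where the Claim is valid.

\begin{corollary}
Suppose $\gamma(\cL)<\infty$. The Claim holds for the games with cost functions in $\cL$ if and only if every function in $\cL$ is concave.
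\end{corollary}

\subsection{Cells and Slack}

We first reduce dual smoothness to a one-parameter condition. A \emph{cell} is a pair $(\ell,y)$ with $\ell\in\cL$, $y>0$ and $\ell(y)>0$. To a cell we attach the numbers
\begin{gather*}
a=\min(y,\tfrac12),\qquad b=y-a,\qquad \kappa=\frac{b\,\ell'(y)}{b+1},\\
c=y\ell(y),\qquad c^*=\ell(1),\qquad p=\ell(y)+a(1-a)\ell'(y).
\end{gather*}
A cell describes a resource with an owner of weight $1$. In equilibrium the resource receives $a$ from its owner and $b$ from many small users, at total cost $c$. When the owner alone puts its whole weight there, the cost is $c^*$.

\begin{lemma}\label{lem:cells}
Let $\lambda\ge0$ and $0\le\mu<1$. If $p\le\lambda c^*+\mu c$ for every cell, then $\gamma(\cL)\le\lambda/(1-\mu)$.
\end{lemma}

\begin{proof}
The hypothesis extends to pairs $(\ell,y)$ with $y>0$ and $\ell(y)=0$, since then $\ell'(y)=0$ and $p=0$. We check the definition of dual smoothness. If $v=0$, its left side is at most $0$. Otherwise, by scale invariance, assume $v=1$.

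If $u>0$, take $y=u$ and let $x=\max_iu_i\le y$. Then $\sum_iu_i(v_i-u_i)\le x-x^2\le a(1-a)$, so the left side is at most $p$, as required. If $u=0$, let $y\to0$ in $\ell(0)\le p\le\lambda\ell(1)+\mu y\ell(y)$.
\end{proof}

The next lemma produces slack from non-concavity, by the mechanism of Theorem~\ref{thm:counter}.

\begin{lemma}\label{lem:slack}
Suppose $\cL$ contains a non-concave function. Then there are an integer $m$, a constant $K>0$, a game $H$ with costs in $\cL$, and a random profile of $H$ with the following properties. The game has $m$ \emph{active} players of weight $1$, and every other player has a single strategy. The random profile always has social cost $Km$. Every fixed deviation of an active player raises its expected cost by at least $1$.
\end{lemma}

\begin{proof}
Let $\ell\in\cL$ be non-concave. Then for some $z\ge0$, the chord slope $(\ell(x)-\ell(z))/(x-z)$ fails to be non-increasing in $x>z$. It therefore has positive derivative at some $x$. After rescaling we may assume $x=z+1$, which gives
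\[
\Delta:=\ell'(z+1)-\ell(z+1)+\ell(z)>0 .
\]
Take $m$ parallel links of cost $\ell$. If $z>0$, tie a player of weight $z$ to each link. Assign the $m$ active players to the links by a uniformly random bijection, so that each pays $\ell(z+1)>0$. A deviation to $(s_1,\dots,s_m)$ has expected cost
\[
\sum_e\Bigl[\bigl(1-\tfrac1m\bigr)s_e\ell(z+1+s_e)+\tfrac1m s_e\ell(z+s_e)\Bigr]
\ge\bigl(1-\tfrac1m\bigr)\ell\bigl(z+1+\tfrac1m\bigr)+\tfrac1m\ell(z),
\]
by convexity of $s\ell(z+1+s)$ and monotonicity of $\ell$. The right side equals $\ell(z+1)+\Delta/m+o(1/m)$. Fix $m$ so that it exceeds $\ell(z+1)$, and multiply $\ell$ by a constant that makes the excess at least $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\Gamma\ge1$ be the PoA of pure equilibria in case (a), and of CCE in case (b). By Lemma~\ref{lem:pure}, it suffices to prove $\gamma(\cL)\le\Gamma$ in case (a) and $\gamma(\cL)<\Gamma$ in case (b). We may assume $\Gamma<\infty$.

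\paragraph{Formulation.} Put $\eta=0$ in case (a). In case (b), put $\eta=1/(2\Gamma K)$ with $K$ from Lemma~\ref{lem:slack}. For each cell define
\begin{gather*}
B=\ell(y)+a\ell'(y)+2\eta\kappa,\qquad f=c-\Gamma c^*-\tfrac12\eta\kappa,\\
\beta=(1-a)B-b\ell(y)=p-c+\eta\kappa .
\end{gather*}
The last equality uses that $\kappa=0$ unless $a=1/2$. The owner will send its remaining weight $1-a$ to other players' resources, at unit price $B$. Thus $\beta$ is what it pays there minus what the others pay on its own resource. The next three steps show that any two cells, possibly equal, satisfy
\begin{equation}\label{eq:pair}
\beta_1+\beta_2=0\quad\Longrightarrow\quad f_1+f_2\le0 .
\end{equation}

\paragraph{Construction of the game.} Suppose $\beta_1+\beta_2=0$. With $j,k$ ranging over $\{1,2\}$, this means
\[
Z:=\sum_k b_k\ell_k(y_k)=\sum_j(1-a_j)B_j>0 .
\]
Let $n$ be large. All asymptotic notation refers to $n\to\infty$ with the two cells fixed. For each $j$, create $n$ players of \emph{kind} $j$ and weight $1$. Each of them owns $n$ resources of kind $j$, with cost function $\ell_j/n$. A player's \emph{home} strategy is the set of resources it owns. The \emph{away} strategies of a player of kind $j$ are all sets of other players' resources that contain exactly $N_{jk}=\lfloor nB_jb_k/Z\rfloor$ resources of kind $k$, for $k=1,2$.

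Let $\vect u$ be the profile in which each player of kind $j$ puts $a_j$ at home and spreads $1-a_j$ uniformly over its away strategies. Each player puts load $O(1/n)$ on any resource it does not own. By symmetry, all $n^2$ resources of kind $k$ have the same load, namely
\[
a_k+\sum_j(1-a_j)\frac{N_{jk}}n=y_k+o(1).
\]
Hence $C(\vect u)=n(c_1+c_2+o(1))$, whereas sending everyone home costs $n(c_1^*+c_2^*)$. For a player of kind $j$, the unit price of each away strategy tends to
\begin{equation}\label{eq:price}
\lim_{n\to\infty}\sum_k\frac{N_{jk}}{n}\,\ell_k(y_k)=B_j .
\end{equation}

\paragraph{Equilibrium in case (a).} By symmetry, all away strategies of a player of kind $j$ have the same marginal cost. It tends to $B_j$, by \eqref{eq:price} and because the player's own loads there are $O(1/n)$. The marginal cost of the home strategy tends to $\ell_j(y_j)+a_j\ell_j'(y_j)$, which is also $B_j$.

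To remove the $o(1)$ difference, give each player one new private resource. Add it to the home strategy if that has the smaller marginal cost, and to all away strategies if they do. Its cost function is a suitable $o(1)$ multiple of a fixed member of $\cL$ that is positive at $a_j$, and hence at $1-a_j$. All strategies of a player now have equal marginal cost, so $\vect u$ is a pure equilibrium by \eqref{eq:foc}. The two social costs above change by $o(n)$. Letting $n\to\infty$ gives $c_1+c_2\le\Gamma(c_1^*+c_2^*)$, which is \eqref{eq:pair}.

\paragraph{Equilibrium in case (b).} Fix a player of kind $j$ and drop the index $j$. In $\vect u$ it pays $a\ell(y)+(1-a)B+o(1)$. The other players put load $b+o(1)$ on each of its resources, and $y_k+o(1)$ on each other resource of kind $k$. By \eqref{eq:price} and monotonicity, a deviation that puts $s\in[0,1]$ at home costs at least
\[
s\ell(b+s)+(1-s)B-o(1),
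\]
uniformly over all deviations. By \eqref{eq:strong}, $s\ell(b+s)\ge a\ell(y)+(s-a)(B-2\eta\kappa)+\kappa(s-a)^2$. So the deviation saves at most
\[
\kappa\bigl(2\eta(s-a)-(s-a)^2\bigr)+\epsilon_n\le\eta^2\kappa+\epsilon_n,
\]
for a sequence $\epsilon_n>0$ that tends to $0$.

We cancel this saving with Lemma~\ref{lem:slack}. Take $n$ divisible by $m$ and divide the players of each kind $j$ into groups of $m$. Make each group the active players of a fresh copy of $H$, with costs multiplied by $\eta^2\kappa_j+\epsilon_n$. A strategy of such a player is now the union of one of its old strategies and one of its strategies in the copy. A split induces one split in each part, every pair of splits arises in this way, and the costs of the two parts add.

Play $\vect u$ in the old part and the random profile of Lemma~\ref{lem:slack} in every copy. A fixed deviation loses at least as much in the copy as it saves in the old part, so this is a CCE. Its cost is at least $C(\vect u)$. Compare it with sending everyone home while keeping one realization in each copy. Dividing by $n$ and letting $n\to\infty$ gives
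\[
c_1+c_2\le\Gamma\sum_j\bigl(c_j^*+K\eta^2\kappa_j\bigr).
\]
Since $\Gamma K\eta^2=\eta/2$, this is \eqref{eq:pair}.

\paragraph{Dual Variable.} We now treat both cases together. Multiplying $\ell$ by a positive constant multiplies $\beta$ and $f$ by that constant. So \eqref{eq:pair} gives
\begin{equation}\label{eq:slopes}
f_2/|\beta_2|\le-f_1/\beta_1\qquad\text{whenever }\beta_1>0>\beta_2 .
\end{equation}
Let $\alpha$ be the supremum of $f/|\beta|$ over the cells with $\beta<0$. Cells with $y=1/2$ have $\beta\ge\ell(1/2)/2>0$, so $\alpha<\infty$ by \eqref{eq:slopes}. Next, fix $\ell\in\cL$ with $\ell(1)>0$ and consider the cells $(x\mapsto\ell(x/y),\,y)$ as $y\to\infty$. Here $c\to\infty$, while $c^*$, $p$ and $\kappa$ stay bounded. Thus $\beta<0$ eventually and $f/|\beta|\to1$, so $\alpha\ge1$.

\paragraph{Feasibility.} Every cell satisfies $f+\alpha\beta\le0$. For $\beta<0$ this is the definition of $\alpha$. For $\beta>0$ it follows from \eqref{eq:slopes}. For $\beta=0$ it is \eqref{eq:pair} applied to two copies of the cell. Expanding and using $\alpha\ge1$, we obtain
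\begin{equation}\label{eq:dual}
\alpha p+\tfrac12\eta\kappa\le\Gamma c^*+(\alpha-1)c\qquad\text{for every cell.}
\end{equation}
Lemma~\ref{lem:cells} with $\lambda=\Gamma/\alpha$ and $\mu=1-1/\alpha$ gives $\gamma(\cL)\le\Gamma$. This proves (a).

\paragraph{Price of Anarchy in case (b).} Here $\eta>0$, and the spare term in \eqref{eq:dual} yields a strict gain. The class contains a non-constant function, so some cell has $y=1$ and $\ell'(1)>0$. For that cell $p>c=c^*$, and \eqref{eq:dual} forces $\Gamma>1$. Fix $M>1$ with $\Gamma(1-1/M)>1$. We claim that every cell satisfies
\begin{equation}\label{eq:uniform}
p\le c^*+M^2\kappa+c/M .
\end{equation}
If $y\le M$, then \eqref{eq:tangent} at $x=1$ gives
\[
p-c^*\le\bigl(a(1-a)-y(1-y)\bigr)\ell'(y)=b^2\ell'(y)=b(b+1)\kappa\le y^2\kappa\le M^2\kappa .
\]
If $y>M$, then $b>1/2$ and $\kappa\ge\ell'(y)/3$, so $p=\ell(y)+\ell'(y)/4\le c/M+\kappa$. This proves \eqref{eq:uniform}.

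Let $t=\eta/(2M^2)>0$. Adding $t$ times \eqref{eq:uniform} to \eqref{eq:dual} eliminates $\kappa$:
\[
(\alpha+t)\,p\le(\Gamma+t)\,c^*+(\alpha-1+t/M)\,c .
\]
Divide by $\alpha+t$ and apply Lemma~\ref{lem:cells}. By the choice of $M$,
\[
\gamma(\cL)\le\frac{\Gamma+t}{1+t(1-1/M)}<\Gamma .
\]
This proves (b). \qed

\section{Conclusion}

Among scale-invariant classes with a finite dual-smoothness bound, that bound governs coarse correlated equilibria exactly when all cost functions are concave. In that case it follows from Jensen's inequality and is tight. In every other case, including polynomials with non-negative coefficients and any maximum degree $d\ge2$, the PoA of coarse correlated equilibria is strictly larger. We have not determined its value there, and the question of \cite{RS} about that value is not settled by \cite{N}.

\end{document}
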